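\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\Sigmabar}{\overline\Sigma}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
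\DeclareMathOperator{\Ima}{Im}

\title[Twisted differentials and noncompact free boundary]{Morse index, twisted differentials, and minimal surfaces with noncompact free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the index estimates of Batista and Martins for complete free boundary minimal surfaces with noncompact boundary in mean-convex domains of $\R^3$. Multiplying the usual meromorphic test forms by $z^{-\delta}$ near one boundary puncture makes their second variation strictly negative. No equality case remains to be analyzed, and one ordinary distance cutoff serves at every end. The same proof counts all boundary ends without any asymptotic hypothesis: if the conformal compactification has genus $g$ and $b$ boundary circles, and the surface has $s$ boundary ends and interior ends of multiplicities $d_i$, then $3\Ind_s(\Sigma)\ge 2g+b+s-3+2\sum_i(d_i+1)$.
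\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
To bound the Morse index of a minimal surface from below, one must exhibit many variations on which the second variation of area is negative. In $\R^3$, the Euclidean components of harmonic vector fields nearly achieve this. They are as numerous as the topology allows, but the sum of their second variations is in general only nonpositive. Much of the work in an index estimate is then spent on the fields for which this sum is zero.

Fischer-Colbrie \cite{FC85} showed that a complete two-sided minimal surface of finite index in $\R^3$ is a finitely punctured compact Riemann surface. Ros \cite{Ros06} bounded its index by testing with harmonic forms, and Chodosh and Maximo \cite{CM16,CM23} made the ends contribute by allowing poles. For compact free boundary surfaces, the method is due to Sargent \cite{Sargent17} and to Ambrozio, Carlotto, and Sharp \cite{ACS18}. Hong and Saturnino \cite{HS23} extended Fischer-Colbrie's structure theorem to capillary surfaces. Building on it, Cavalcante, Mendes, and dos Santos \cite{CMS26} estimated the index of noncompact free boundary surfaces whose boundary is compact.

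The closest earlier work is that of Batista and Martins \cite{BM26}, who allow the boundary to be noncompact. They show by a limiting argument that the forms not accounted for by the index have Jacobi functions as components. They then study those forms along the boundary, adapting an argument of Mendes \cite{Mendes26}. Lu \cite{Lu26} proves a related estimate for embedded capillary surfaces in a half-space, also through the equality case. Our purpose is to prove the three theorems of \cite{BM26} by writing down a negative space directly.

For a smooth domain $\Omega\subset\R^3$ with outward unit normal $\nu$, put $h(U,V)=\langle D_U\nu,V\rangle$ and $H=\tr h$ on $\partial\Omega$. Mean-convex means $H\ge0$. We write $\Ind_s$ for the index with respect to all compactly supported variations, and $\Ind_w$ for the index with respect to those of mean zero.

\begin{theoremA}[Batista--Martins]
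Let $\Sigma$ be a connected two-sided free boundary minimal surface, smoothly immersed in a smooth mean-convex domain $\Omega\subset\R^3$. Suppose that $\Sigma$, with its boundary included, is metrically complete, has finite index, and has noncompact boundary. Then $\Sigma$ is conformally a compact connected bordered Riemann surface $\Sigmabar$ minus interior points $p_1,\dots,p_r$ and boundary points $q_1,\dots,q_s$, where $r\ge0$ and $s\ge1$. The genus $g$ of $\Sigmabar$ and the number $b$ of its boundary circles satisfy
\[
\Ind_s(\Sigma)\ge\left\lceil\frac{2g+b-1}{3}\right\rceil,
\qquad
\Ind_w(\Sigma)\ge\left\lceil\frac{2g+b-1}{3}\right\rceil-1.
\]
\end{theoremA}

These hypotheses and this notation are in force throughout the paper. Let $d_i\ge1$ be the multiplicity of the end at $p_i$.

\begin{theoremB}[Batista--Martins]
One has
\[
3\Ind_s(\Sigma)\ge 2g+b-2+2\sum_{i=1}^r(d_i+1).
\]
When the interior ends are embedded, the right-hand side equals $2g+b+4r-2$.
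\end{theoremB}

In a holomorphic coordinate $z$ centered at a puncture, write the induced metric as $e^{2\lambda}|dz|^2$. We say that the puncture has \emph{order at least $\alpha$} if
\begin{equation}\label{eq:growth}
e^{\lambda}\ge c|z|^{-\alpha}\quad\text{near $z=0$, for some $c>0$.}
\end{equation}
This does not depend on the coordinate.

\begin{theoremC}[Batista--Martins]
Let $S\subset\{1,\dots,s\}$. For each $j\in S$, suppose that $q_j$ has order at least $n_j$, a positive integer. Then
\[
3\Ind_s(\Sigma)\ge 2g+b-2+2\sum_{i=1}^r(d_i+1)+\sum_{j\in S}n_j-\varepsilon.
\]
Here $\varepsilon=0$ if $S\ne\{1,\dots,s\}$, or if some $q_j$ with $j\in S$ has order at least $\alpha$ for a real number $\alpha>n_j$. Otherwise $\varepsilon=1$.
\end{theoremC}

All three estimates are special cases of the following one, which is the statement we prove.

\begin{theoremD}
For $1\le j\le s$, let $\alpha_j\ge1$ be a real number such that either $\alpha_j=1$ or $q_j$ has order at least $\alpha_j$. Let $m_j$ be integers with $0\le m_j\le\alpha_j$, and suppose that $m_j<\alpha_j$ for at least one $j$. Then
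\begin{equation}\label{eq:main}
3\Ind_s(\Sigma)\ge\max\Bigl\{2g+b-1,\ \ 2g+b-2+2\sum_{i=1}^r(d_i+1)+\sum_{j=1}^s m_j\Bigr\}.
\end{equation}
In particular, with no hypothesis on the boundary ends,
\begin{equation}\label{eq:all-ends}
3\Ind_s(\Sigma)\ge 2g+b+s-3+2\sum_{i=1}^r(d_i+1).
\end{equation}
\end{theoremD}

Whether arbitrary boundary ends can be counted under mean-convexity alone is left open in \cite{BM26}. Inequality \eqref{eq:all-ends} shows that they can, and it requires no additional argument.

The idea is to give up the requirement that the test fields be tangent to $\partial\Sigma$. The second variation then acquires a boundary term that measures how the field turns relative to the boundary. Near a boundary puncture, multiplication by $z^{-\delta}$ rotates the field on one side of the puncture and not on the other. Interpolating between $1$ and $z^{-\delta}$ therefore turns the field in one direction only. This lowers the second variation by an amount of order $\delta$, while the failure of holomorphy costs only $O(\delta^2)$. At the other punctures we use much smaller positive powers, which make the forms small enough for a linear cutoff. Thus one expansion in $\delta$, Lemma~\ref{lem:twist}, replaces the passage to the Jacobi equation, the study of exceptional forms, and the capacity and mixed cutoff constructions of \cite[Sections~5--7]{BM26}.

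We quote three results, all of which are also inputs to \cite{BM26}: the structure theorem of Hong and Saturnino, the classical description of an interior end of finite total curvature, and the Riemann--Roch theorem. The coordinate test functions come from \cite{Ros06}, and the use of poles and weighted integrability from \cite{CM16,CM23}. The count on the double is the one in \cite{BM26}; see also \cite{CMS26,Lu26}. The new ingredient is the complex multiplier.

\textbf{Outline of the paper.} Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:forms} counts the differentials. Section~\ref{sec:energy} computes the second variation of an arbitrary tangent field. Section~\ref{sec:index} introduces the multiplier and proves the four theorems. Section~\ref{sec:scope} discusses the hypotheses.

\section{Second variation and conformal structure}\label{sec:setting}
Let $N$, $A$, $K$, and $\nabla$ be the unit normal, shape operator, Gauss curvature, and Levi-Civita connection of $\Sigma$. Orient $\Sigma$, and let $J$ be rotation by $\pi/2$ in its tangent planes. Along $\partial\Sigma$ the outward conormal is $\eta=\nu$, and $T=J\eta$ is the positively oriented unit tangent. Put $k=h(T,T)$ and $q=h(N,N)$. Then
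\begin{equation}\label{eq:frenet}
\nabla_T\eta=kT,\qquad \nabla_TT=-k\eta,\qquad k+q=H\ge0.
\end{equation}
For $u\in C_c^\infty(\Sigma)$, whose support may meet $\partial\Sigma$, the second variation of area is
\[
Q(u)=\int_\Sigma\bigl(|\nabla u|^2-|A|^2u^2\bigr)\dd A-\int_{\partial\Sigma}qu^2\dd s.
\]
The index $I=\Ind_s(\Sigma)$ is the largest dimension of a space on which $Q$ is negative definite. Having mean zero is one linear condition, so $\Ind_w(\Sigma)\ge I-1$. For $X=(u_1,u_2,u_3)\in C_c^\infty(\Sigma;\R^3)$, put $Q(X)=Q(u_1)+Q(u_2)+Q(u_3)$. Tangent fields are regarded as $\R^3$-valued maps through the immersion.

\begin{lemma}\label{lem:three}
If $Q$ is negative definite on a finite-dimensional space $W\subset C_c^\infty(\Sigma;\R^3)$, then $\dim W\le3I$.
\end{lemma}
\begin{proof}
The components of the elements of $W$ span a finite-dimensional space $Y$. A diagonalization of $Q$ on $Y$ has at most $I$ negative entries, so the induced diagonalization on $Y^3\supset W$ has at most $3I$.
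\end{proof}

The next statement is \cite[Theorem~1.4]{HS23} for a minimal surface in a Euclidean domain, with contact angle $\pi/2$.

\begin{proposition}[Hong--Saturnino]\label{prop:HS}
A complete noncompact two-sided free boundary minimal surface of finite index in a smooth mean-convex domain of $\R^3$ is conformally a compact bordered Riemann surface minus finitely many points, and $\int_\Sigma|A|^2\dd A<\infty$.
\end{proposition}

We identify $\Sigma$ with $\Sigmabar\setminus\{p_1,\dots,p_r,q_1,\dots,q_s\}$. The surface $\Sigmabar$ is connected because $\Sigma$ is, and $s\ge1$ because $\partial\Sigma$ is noncompact.

For the interior ends we use the following classical fact \cite[\S9]{Osserman86}, \cite{JM83}; see also \cite[Section~2]{CM23}. If a conformal minimal immersion $F$ of a punctured disk is complete at the puncture and has finite total curvature, then $\partial F/\partial z$ has a pole there, of order $d+1\ge2$. The integer $d$ is the multiplicity of the end, and it is $1$ if the end is embedded. As $e^{2\lambda}=2|\partial F/\partial z|^2$, the puncture $p_i$ has order at least $d_i+1$.

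Fix numbers $\alpha_j,m_j$ as in Theorem~D, labeled so that $m_1<\alpha_1$. For a puncture $p$, put
\[
(\alpha_p,m_p)=(d_i+1,d_i+1)\ \text{ if }p=p_i,
\qquad
(\alpha_p,m_p)=(\alpha_j,m_j)\ \text{ if }p=q_j.
\]
Choose disjoint punctured coordinate neighborhoods $U_p$. In a holomorphic coordinate $z=x+iy$, they are $\{0<|z|\le1\}$ at interior punctures and $\{0<|z|\le1,\ y\ge0\}$ at boundary punctures. In the second case $T$ is a positive multiple of $\partial_x$. Fix a point $o\in\Sigma$ outside these neighborhoods, and set $\rho=1+\dist(o,\cdot)$. With $c$ and $C$ denoting positive constants that may change from line to line, we have
\begin{equation}\label{eq:distance}
\rho\ge c|z|^{1-\alpha_p}\quad\text{on }U_p.
\end{equation}
This is trivial if $\alpha_p=1$. Otherwise \eqref{eq:growth} holds on $U_p$ with $\alpha=\alpha_p$, so every path from $o$ to $z$ has length at least $c\int_{|z|}^1t^{-\alpha_p}\dd t$, and \eqref{eq:distance} follows.

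\section{Meromorphic differentials on the double}\label{sec:forms}
The double $\widehat\Sigma$ of $\Sigmabar$ is a closed connected Riemann surface with an antiholomorphic involution $\sigma$ fixing $\partial\Sigmabar$ pointwise. Its Euler characteristic is $2(2-2g-b)$, so its genus is $G=2g+b-1$. Let $\WW$ be the complex space of meromorphic differentials on $\widehat\Sigma$ whose poles are bounded by the effective divisor
\[
Z=\sum_{i=1}^r(d_i+1)\bigl(p_i+\sigma(p_i)\bigr)+\sum_{j=1}^sm_jq_j,
\]
and let $\VV=\{\omega\in\WW:\overline{\sigma^*\omega}=\omega\}$.

\begin{lemma}\label{lem:dimension}
The real dimension of $\VV$ is finite and at least the right-hand side of \eqref{eq:main}. For $\omega\in\VV$, the function $\omega(T)$ on $\partial\Sigma$ is real.
\end{lemma}
\begin{proof}
The space $\WW$ contains the $G$-dimensional space of holomorphic differentials. By the Riemann--Roch theorem \cite[\S\S16--17]{Forster81}, its dimension is finite and at least $G-1+\deg Z$. Since $Z$ is $\sigma$-invariant, $\omega\mapsto\overline{\sigma^*\omega}$ is an antilinear involution of $\WW$. Hence $\WW=\VV\oplus i\VV$ and $\dim_\R\VV=\dim_{\mathbb C}\WW$. The last assertion follows from $d\sigma(T)=T$.
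\end{proof}

\section{An energy identity without boundary conditions}\label{sec:energy}
Let $\beta$ be a smooth $(1,0)$-form on $\Sigma$. Locally $\beta=f\dd z$, where $f$ need not be holomorphic. Let $X_\beta$ be the vector field dual to $\Rea\beta$, and write $|\beta|=|X_\beta|=e^{-\lambda}|f|$. The norm of a complex two-form is the modulus of its value on an orthonormal frame. Then
\begin{equation}\label{eq:norms}
|\beta|^2\dd A=|f|^2\dd x\dd y,
\qquad
|d\varphi\wedge\beta|=|\nabla\varphi|\,|\beta|\quad\text{for real functions }\varphi.
\end{equation}
Whenever the integrals converge, define
\[
E(\beta)=\int_\Sigma|d\beta|^2\dd A+\int_{\partial\Sigma}\Ima(\bar a\dd a),
\qquad\text{where }a=\beta(T).
\]

The following identity is the classical div--curl formula combined with the Gauss equation. For the planar formula with general boundary values, see for instance \cite{CKR17}. When $\beta$ is a holomorphic form with real $\beta(T)$, multiplied by a real cutoff, it reduces to \cite[Proposition~4.2]{BM26}.

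\begin{proposition}\label{prop:energy}
If $\beta$ has compact support, then
\[
Q(X_\beta)=E(\beta)-\int_{\partial\Sigma}H|\beta|^2\dd s\le E(\beta).
\]
\end{proposition}
\begin{proof}
Write $X=X_\beta$. By minimality, $A^2=-K\operatorname{Id}$ and $|A|^2=-2K$. The Euclidean derivative satisfies $|DX|^2=|\nabla X|^2+|AX|^2$, and therefore
\begin{equation}\label{eq:gauss}
Q(X)=\int_\Sigma\bigl(|\nabla X|^2+K|X|^2\bigr)\dd A-\int_{\partial\Sigma}q|X|^2\dd s.
\end{equation}
Take a local orthonormal frame $e_1$, $e_2=Je_1$, and put $X_{jl}=\langle\nabla_{e_j}X,e_l\rangle$. Since $\beta=X^\flat+i(JX)^\flat$, we have $d\beta(e_1,e_2)=(X_{12}-X_{21})+i(X_{11}+X_{22})$. Thus
\[
|d\beta|^2=|\nabla X|^2+2\det(X_{jl}).
\]
Consider the one-form $\tau(V)=\langle\nabla_VX,JX\rangle$. As $J$ is parallel and the curvature operator is $R(e_1,e_2)=-KJ$,
\[
d\tau(e_1,e_2)=\langle R(e_1,e_2)X,JX\rangle+2\langle\nabla_{e_2}X,J\nabla_{e_1}X\rangle
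=-K|X|^2+2\det(X_{jl}).
\]
Subtracting these two equations and applying Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_\Sigma\bigl(|\nabla X|^2+K|X|^2\bigr)\dd A=\int_\Sigma|d\beta|^2\dd A-\int_{\partial\Sigma}\tau(T)\dd s.
\end{equation}
On the boundary write $a=u+iv$, so that $X=uT+v\eta$ and $JX=vT-u\eta$. With primes denoting derivatives along $T$, \eqref{eq:frenet} gives $\nabla_TX=u'T+v'\eta+kJX$. Hence
\[
\tau(T)=k|X|^2-(uv'-vu')=k|X|^2-\Ima(\bar aa').
\]
Insert this into \eqref{eq:stokes} and \eqref{eq:gauss}, and use $k+q=H\ge0$.
\end{proof}

By completeness, the sets $\{\rho\le R\}$ are compact. Smoothing a piecewise linear function of $\rho/R$ gives functions $\varphi_R\in C_c^\infty(\Sigma)$ with
\[
0\le\varphi_R\le1,\qquad \varphi_R=1\ \text{on }\{\rho\le R\},\qquad |\nabla\varphi_R|\le C/\rho,
\]
where $C$ is independent of $R$.

\begin{lemma}\label{lem:cutoff}
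Suppose that $|d\beta|$ and $|\beta|/\rho$ lie in $L^2(\Sigma)$, and that $\Ima(\bar a\dd a)$ has compact support in $\partial\Sigma$. Then $E(\varphi_R\beta)\to E(\beta)$ as $R\to\infty$.
\end{lemma}
\begin{proof}
We have $d(\varphi_R\beta)=\varphi_R\dd\beta+d\varphi_R\wedge\beta$, and $|d\varphi_R\wedge\beta|\le C|\beta|/\rho$ by \eqref{eq:norms}. By dominated convergence, $d(\varphi_R\beta)\to d\beta$ in $L^2$. The boundary integrand of $E(\varphi_R\beta)$ is $\varphi_R^2\Ima(\bar a\dd a)$, which equals $\Ima(\bar a\dd a)$ for large $R$.
\end{proof}

\section{The twist at a boundary end and the index estimates}\label{sec:index}
Fix a smooth nonincreasing function $\chi$ on $[0,1]$, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. On $U_p$ define
\[
\ell=
\begin{cases}
\chi(|z|)\log z,&p\text{ a boundary puncture},\\
\chi(|z|)\log|z|,&p\text{ an interior puncture},
\end{cases}
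\]
with $0\le\arg z\le\pi$ in the first case. For $0<\delta<1$, put
\[
t_{q_1}=-\delta,\qquad t_p=\delta^2\ \text{ for }p\ne q_1.
\]
Let $\psi=e^{t_p\ell}$ on each $U_p$, and $\psi=1$ elsewhere. This is a smooth complex function on $\Sigma$, and $|\psi|=|z|^{t_p}$ near $p$.

\begin{lemma}\label{lem:twist}
For $\omega\in\VV$, the form $d(\psi\omega)$ is square-integrable and the boundary integrand of $E(\psi\omega)$ has compact support. For all sufficiently small $\delta$, the quadratic form $\omega\mapsto E(\psi\omega)$ is negative definite on $\VV$.
\end{lemma}
\begin{proof}
We may assume $\VV\ne\{0\}$. Fix a norm on $\VV$, and let $\omega$ range over its unit sphere, which is compact. All constants below are independent of $\omega$ and $\delta$. Since $d\omega=0$ and $\omega(T)$ is real, both integrands of $E(\psi\omega)$ vanish outside the sets $U_p$. For the same reasons, the contribution of $U_p$ is
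\[
E_p=t_p^2\int_{U_p}|\psi|^2\,|d\ell\wedge\omega|^2\dd A
+t_p\int_{U_p\cap\partial\Sigma}|\psi|^2|\omega|^2\dd(\Ima\ell).
\]

\emph{Boundary punctures.} Where $|z|<\frac13$, we have $d\ell=dz/z$, so $d\ell\wedge\omega=0$. On the real axis, $\Ima\ell$ equals $0$ for $x>0$ and $\pi\chi(-x)$ for $x<0$. Both integrands are therefore supported in $\{\frac13\le|z|\le\frac23\}$. This is a compact subset of $\Sigma$, on which $|\psi|^2=1+O(|t_p|)$. Consequently
\[
E_p=t_pB_p(\omega)+O(t_p^2),
\qquad
B_p(\omega)=\pi\int_{-2/3}^{-1/3}|\chi'(-x)|\,|\omega|^2(x)\dd x.
\]
A nonzero meromorphic differential on $\widehat\Sigma$ has isolated zeros, so $B_p(\omega)>0$. By compactness, $c\le B_p(\omega)\le C$.

\emph{Interior punctures.} Here there is no boundary term. We have $|\omega|\le C$, because $\omega$ has a pole of order at most $m_p$ and $e^\lambda\ge c|z|^{-m_p}$. Also $|\psi|\le3|z|^{t_p}$, and $|\nabla\ell|^2\dd A\le C|z|^{-2}\dd x\dd y$ by conformal invariance. As $\ell$ is real and $t_p>0$, \eqref{eq:norms} gives
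\[
0\le E_p\le Ct_p^2\int_{|z|\le1}|z|^{2t_p-2}\dd x\dd y=\pi Ct_p.
\]

This proves the first assertion. Adding the contributions, we obtain
\[
E(\psi\omega)=-\delta B_{q_1}(\omega)+O(\delta^2)\le-c\delta+C\delta^2,
\]
which is negative for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Fix $\delta<\alpha_1-m_1$ small enough for Lemma~\ref{lem:twist}. Then $\alpha_p-m_p+t_p>0$ at every puncture. For $\omega\in\VV$, \eqref{eq:distance} and \eqref{eq:norms} give
\begin{equation}\label{eq:weighted}
\int_{U_p}\frac{|\psi\omega|^2}{\rho^2}\dd A
\le C\int_{|z|\le1}|z|^{2(\alpha_p-m_p+t_p)-2}\dd x\dd y<\infty.
\end{equation}
The rest of $\Sigma$ is relatively compact, so Lemma~\ref{lem:cutoff} yields $E(\varphi_R\psi\omega)\to E(\psi\omega)$ for every $\omega\in\VV$. These are quadratic forms on a finite-dimensional space, and by polarization their matrices converge. Hence $\omega\mapsto E(\varphi_R\psi\omega)$ is negative definite for some $R$. By Proposition~\ref{prop:energy},
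\[
Q(X_{\varphi_R\psi\omega})<0\qquad\text{for all }\omega\in\VV\setminus\{0\}.
\]
In particular, the linear map $\omega\mapsto X_{\varphi_R\psi\omega}$ is injective. Lemma~\ref{lem:three} gives $\dim\VV\le3I$, and Lemma~\ref{lem:dimension} gives \eqref{eq:main}. For \eqref{eq:all-ends}, take every $\alpha_j=1$, with $m_1=0$ and $m_j=1$ for $j\ge2$.
\end{proof}

\begin{proof}[Proof of Theorems A, B, and C]
The conformal description in Theorem~A was recorded in Section~\ref{sec:setting}. Taking $(\alpha_j,m_j)=(1,0)$ for all $j$ in \eqref{eq:main} gives the bounds for $\Ind_s$ in Theorems~A and~B, since the index is an integer. Their remaining assertions follow from $\Ind_w\ge\Ind_s-1$ and from $d_i=1$ at embedded ends.

For Theorem~C, start with $(\alpha_j,m_j)=(n_j,n_j)$ for $j\in S$ and $(\alpha_j,m_j)=(1,0)$ for $j\notin S$. If $S\ne\{1,\dots,s\}$, Theorem~D applies as it stands. If some $q_j$ with $j\in S$ has order at least $\alpha>n_j$, it applies after raising $\alpha_j$ to $\alpha$. In both cases we get the estimate with $\varepsilon=0$. In the remaining case, lowering $m_1$ to $n_1-1$ gives it with $\varepsilon=1$.
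\end{proof}

\section{An example and the scope of the hypotheses}\label{sec:scope}
\begin{example}
As in \cite[Section~8]{BM26}, consider a flat strip meeting the two faces of a slab orthogonally. Here $A=0$ and $q=0$, so $I=0$. Also $g=r=0$, $b=1$, $s=2$, and $e^\lambda$ is comparable to $|z|^{-1}$ at both punctures. Equality holds in \eqref{eq:all-ends}. The choice $m_1=m_2=1$ would make the right-hand side of \eqref{eq:main} equal to $1$. Thus the strict inequality required in Theorem~D cannot be dropped, and no value $\alpha_j>1$ can be allowed without a hypothesis on the end.
\end{example}

More generally, if $I=0$, then Theorem~D forces $g=r=0$, $b=1$, and $s\le2$. This agrees with the description of stable surfaces in \cite{HS23}. We make no claim about the sharpness of the factor $3$.

\begin{remark}
Batista and Martins note in \cite[Section~7]{BM26} that the order hypothesis at an end $q_j$ in Theorem~C may be replaced by
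\[
\int_0^1\frac{dt}{w(t)}=\infty,
\qquad
w(t)=t^{1-2n_j}\int_0^\pi e^{-2\lambda(te^{i\theta})}\dd\theta.
\]
The proof above covers this variant too. Choose $\alpha_j$, $m_j$, and $\delta$ as before. Lemma~\ref{lem:twist} uses no hypothesis on the boundary ends, and $\psi\omega=O(|z|^{-n_j})\dd z$ at such an end. Let $\zeta(|z|)$ rise from $0$ to $1$ on $[t_0,\frac14]$, with $\zeta'$ proportional to $1/w$ there. Then
\[
\int\zeta'^2w\dd t=\Bigl(\int_{t_0}^{1/4}\frac{dt}{w}\Bigr)^{-1}\longrightarrow0\qquad\text{as }t_0\to0,
\]
and we may smooth $\zeta$ while keeping this integral small. Multiplication by $\zeta$ increases $E(\psi\omega)$ by $\int|\nabla\zeta|^2|\psi\omega|^2\dd A$, which is at most $C\int\zeta'^2w\dd t$ on the unit sphere of $\VV$. For small $t_0$, negative definiteness is therefore preserved. The new forms vanish near $q_j$, so the integral in \eqref{eq:weighted} is finite there, and the rest of the proof is unchanged.
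\end{remark}

\begin{thebibliography}{99}

\bibitem{ACS18}
L.~Ambrozio, A.~Carlotto, and B.~Sharp,
\emph{Index estimates for free boundary minimal hypersurfaces},
Math. Ann. \textbf{370} (2018), 1063--1078.

\bibitem{BM26}
M.~Batista and M.~B.~Martins,
\emph{Morse index, topology, and ends of minimal surfaces with noncompact free boundary},
arXiv:2609.29723 (2026).

\bibitem{CMS26}
M.~P.~Cavalcante, A.~Mendes, and I.~R.~dos Santos,
\emph{Index estimates for complete noncompact free boundary minimal surfaces},
arXiv:2609.27651 (2026).

\bibitem{CM16}
O.~Chodosh and D.~Maximo,
\emph{On the topology and index of minimal surfaces},
J. Differential Geom. \textbf{104} (2016), 399--418.

\bibitem{CM23}
O.~Chodosh and D.~Maximo,
\emph{On the topology and index of minimal surfaces II},
J. Differential Geom. \textbf{123} (2023), 431--459.

\bibitem{CKR17}
G.~Csat\'o, O.~Kneuss, and D.~Rajendran,
\emph{On the boundary conditions in estimating $\nabla\omega$ by $\operatorname{div}\omega$ and $\operatorname{curl}\omega$},
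arXiv:1709.06117 (2017).

\bibitem{FC85}
D.~Fischer-Colbrie,
\emph{On complete minimal surfaces with finite Morse index in three-manifolds},
Invent. Math. \textbf{82} (1985), 121--132.

\bibitem{Forster81}
O.~Forster,
\emph{Lectures on Riemann surfaces},
Graduate Texts in Mathematics, vol.~81, Springer, 1981.

\bibitem{HS23}
H.~Hong and A.~B.~Saturnino,
\emph{Capillary surfaces: stability, index and curvature estimates},
J. Reine Angew. Math. \textbf{803} (2023), 233--265.

\bibitem{JM83}
L.~P.~Jorge and W.~H.~Meeks III,
\emph{The topology of complete minimal surfaces of finite total Gaussian curvature},
Topology \textbf{22} (1983), 203--221.

\bibitem{Lu26}
C.~Lu,
\emph{Index-one capillary minimal hypersurfaces in $\R^n_+$},
arXiv:2610.24878 (2026).

\bibitem{Mendes26}
A.~Mendes,
\emph{Index estimates for planar domains with Robin boundary condition},
arXiv:2606.25994 (2026).

\bibitem{Osserman86}
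R.~Osserman,
\emph{A survey of minimal surfaces},
2nd ed., Dover, 1986.

\bibitem{Ros06}
A.~Ros,
\emph{One-sided complete stable minimal surfaces},
J. Differential Geom. \textbf{74} (2006), 69--92.

\bibitem{Sargent17}
P.~Sargent,
\emph{Index bounds for free boundary minimal surfaces of convex bodies},
Proc. Amer. Math. Soc. \textbf{145} (2017), 2467--2480.

\end{thebibliography}
\end{document}
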